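# The sharp spiking rate of the stochastic FitzHugh–Nagumo model near the singular Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund and Landon showed that the number $N$ of small oscillations before a spike has an asymptotically geometric law with parameter $1-\lambda_0$. For weak noise they bounded $1-\lambda_0$ from above, and they conjectured that their exponent is sharp. We determine the true exponent, including its constant, with no relation imposed between the small parameters. It exceeds the conjectured exponent by an unbounded factor. In the transition range of noise intensities we also determine the prefactor, and we prove that $N$ is asymptotically exponential.

## 1. Introduction and results

### 1.1 Known results

Consider
$$dx=\varepsilon^{-1}(x-x^3+y)\,dt+\sigma_1\varepsilon^{-1/2}dW^1,\qquad dy=(a-x-cy)\,dt+\sigma_2\,dW^2 .$$
The equilibrium $P=(\alpha,\alpha^3-\alpha)$ has a Hopf bifurcation at $\alpha=\sqrt{(1-c\varepsilon)/3}$. Let $\delta$ be $a$ minus its Hopf value, and let $\sigma^2=\sigma_1^2+\sigma_2^2$.

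Spikes are separated by a random number $N$ of small-amplitude oscillations (SAOs) around $P$. Berglund and Landon [3] proved that $\mathbb P(N=n+1\mid N>n)\to1-\lambda_0$, where $\lambda_0$ is the principal eigenvalue of a substochastic kernel. Their main quantitative theorem is
$$1-\lambda_0\le\exp\big(-\kappa\sqrt\varepsilon\,\delta^2/\sigma^2\big)\qquad\text{for }\sigma^2\le\frac{\sqrt\varepsilon\,\delta^2}{\log(\sqrt\varepsilon/\delta)},\tag{1}$$
with a corresponding lower bound on $\mathbb EN$. Here $\varepsilon$ and $\delta/\sqrt\varepsilon>0$ are small, $\kappa>0$ is unspecified, and $\delta\gg\varepsilon$ is required if $c\ne0$. They conjectured that the exponent is sharp for $\delta\gg\varepsilon$, and they left open two-sided bounds, the case $\delta\lesssim\varepsilon$, and stronger noise [3, §7].

To my knowledge, (1) is still the best rigorous estimate in this singular limit, and the survey [6] reports the same exponent. Large-deviation theory [4] and the spectral theory of random Poincaré maps [2] treat a fixed vector field as $\sigma\to0$. Quasipotentials in the bistable regime are computed numerically in [11]. Muratov and Vanden-Eijnden [8] gave a formal analysis based on the first integral of Baer and Erneux [1], and their phase diagram already contains the line $\sigma^2\asymp\varepsilon\delta$.

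### 1.2 Setting

Put $x=\alpha-\sqrt\varepsilon\,\xi/(3\alpha)$ and $y=\alpha^3-\alpha+\varepsilon\eta/(3\alpha)$, and measure time in units of $\sqrt\varepsilon$. Then $X=(\xi,\eta)$ solves exactly
$$dX=(Z+Y)(X)\,dt+dw,$$
$$Z=(\xi^2-\eta,\ \xi),\qquad Y=\Big(-2\mu\xi+\sqrt\varepsilon\big(c\xi-\tfrac{\xi^3}{9\alpha^2}\big),\ -c\sqrt\varepsilon\,\eta\Big).$$
The components of $w$ are independent Brownian motions with variances $s_1^2t$ and $s_2^2t$, and
$$\mu=\frac{3\alpha^2-1+c\varepsilon}{2\sqrt\varepsilon}\sim\frac{\sqrt3\,\delta}{\sqrt\varepsilon},\qquad s_i=3\alpha\varepsilon^{-3/4}\sigma_i .$$
Set
$$s^2=s_1^2+s_2^2,\qquad \nu=|\mu|+\sqrt\varepsilon,\qquad \Lambda=\nu/s^2,\qquad \omega=\big(\tfrac1{3\alpha^2}-2c\big)\sqrt\varepsilon .$$

**All asymptotic statements refer to an arbitrary sequence of parameters with $c$ fixed, $\nu\to0$ and $0<s\to0$.** One of $\sigma_1,\sigma_2$ may vanish. The letters $C,\kappa$ denote positive constants independent of the position in the sequence.

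We use the definition of $N$ from [3, §3], with the following choices.

* A *spike* is the exit, at time $\tau$, from a fixed bounded open set $\mathcal D\subset\{x>-1\}$ containing the fold point $(1/\sqrt3,-2/(3\sqrt3))$.
* The quiescent set $\mathcal B$ is open, with $\{|X|<r_-\}\subset\mathcal B\subset\{|X|<r_+\}$ and $s\ll r_-\le r_+\ll1$.
* The section is $\mathcal F=\{\xi=0,\eta<0\}\cap(\mathcal D\setminus\mathcal B)$.

An SAO is a full turn around $P$, in either direction, from $\mathcal F$ to $\mathcal F$ and avoiding $\mathcal B$. Start at $p\in\mathcal F$ and set $T_0=0$. Let $T_{n+1}$ be the first time before $\tau$ at which an SAO begun at or after $T_n$ is completed, and $T_{n+1}=\infty$ if there is none. Then $N=\min\{n:T_n=\infty\}$. The points $X_{T_n}$ form a Markov chain with substochastic kernel $K$. Its principal eigenvalue is $\lambda_0=\lim_n\|K^n1\|_\infty^{1/n}$.

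The field $Z$ has the first integral
$$Q=2z\,e^{-2\eta},\qquad z=\eta-\xi^2+\tfrac12 .$$
Put $H=1-Q$ and $\rho=4e^{-2\eta}$. The level sets $\{H=h\}$, $0<h<1$, are closed orbits around the origin, and $\{z=0\}$ is the separatrix. For $0\le h\le1$ define, integrating over $\{H<h\}$,
$$I_j(h)=\iint\xi^j\rho,\qquad B_1(h)=\iint\rho^2,\qquad B_2(h)=\iint(3-4z)\rho^2 .$$
These functions contain no parameters. Finally set
$$b=2\mu I_0+\omega I_2,\qquad B=s_1^2B_1+s_2^2B_2,$$
$$V(h)=\int_0^h\frac{2b+4s_2^2I_0}{B},\qquad \mathcal V=\max_{0\le h\le h'\le1}\big(V(h')-V(h)\big).$$

### 1.3 Results

**Theorem 1 (the exponent).**

1. If $\Lambda$ is bounded, then $1-\lambda_0\asymp s^2$.
2. If $\Lambda\to\infty$, then $1-\lambda_0=s^2\exp(-\mathcal V+o(\Lambda))$.
3. If $\nu\ge s^{3/2}$ and $b\ge0$ on $[0,1]$, then $\log\mathbb E_pN=V(1)+o(\Lambda)$, uniformly over $p\in\mathcal F$ with $Q(p)\ge-\nu^{0.6}$.

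Statements 1 and 2 also hold with $1/\sup_p\mathbb E_pN$ in place of $1-\lambda_0$.

Suppose that $\delta\gg\varepsilon$, or that $\delta\ge0$ and $c<1/2$. This covers all cases of (1). Then $b\geq0$, and for all $\sigma^2\ll\varepsilon(\delta+\varepsilon)$ the theorem gives
$$\log\frac{s^2}{1-\lambda_0}\sim\int_0^1\frac{\frac4{\sqrt3}\,\varepsilon\delta\,I_0+\frac23(1-2c)\,\varepsilon^2I_2}{\sigma_1^2B_1+\sigma_2^2B_2}\,dh\ \asymp\ \frac{\varepsilon(\delta+\varepsilon)}{\sigma^2}.$$
This exceeds the exponent in (1) by a factor of order at least $\sqrt\varepsilon/\delta\to\infty$, so the conjectured sharpness fails. By statement 1, the noise range cannot be enlarged. The theorem also covers $\delta<0$ and $c\ge1/2$.

Let $\Phi$ be the standard normal distribution function, and put
$$\theta=\frac{2\pi^{1/4}(\mu+\omega/8)}{\sqrt{s_1^2+2s_2^2}},\qquad \Upsilon(\theta)=\exp\Big(-2\sum_{n\ge1}\frac{\Phi(-\theta\sqrt n)}n\Big).$$

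**Theorem 2 (the prefactor).** Assume $b(h)\ge\kappa\nu h$ on $[0,1]$, which holds for example if $\delta\gg\varepsilon$. Assume also $s^2\ll\nu\le s^{0.999}$ and $\Lambda r_+^2\to0$. Then
$$1-\lambda_0\sim\frac1M:=\frac{e}{2\sqrt2}\cdot\frac{\mu}{\mu+\omega/8}\cdot\frac{s_1^2+2s_2^2}{s_1^2+s_2^2}\cdot\Upsilon(\theta)\,e^{-V(1)} .$$
Moreover, for fixed $h<1$ and starting points in $\mathcal F\cap\{H\le h\}$, the variable $N/M$ converges in law, with all moments, to a standard exponential variable.

The condition on $r_+$ says that $\mathcal B$ is smaller than a typical SAO. It is compatible with $r_-\gg s$ because $\Lambda s^2=\nu\to0$.

Theorem 2 covers the whole transition from $\theta\to0$, where $\Upsilon\sim2\theta^2$, to $\theta\to\infty$, where $\Upsilon\to1$. The exponent $0.999$ is not optimised. For still weaker noise I prove only Theorem 1.

The factor $\Upsilon$ is the one obtained formally by Mel'nikov and Meshkov [7] for Kramers' escape problem [5]. I use their picture of a random walk in energy near the separatrix, together with averaging by perturbed test functions [4, 9]. The main work is to make the averaging accurate on exponentially long time scales, up to a polynomially small distance from the unbounded separatrix.

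## 2. Preliminaries

### 2.1 Reduction to the Green function

Let $G=\sum_{n\ge0}K^n$ and $\overline N=\sup G1=\sup_p\mathbb E_pN$. For nonempty $A\subset\mathcal F$ let $N_A=\inf_AG1_A$.

**Lemma 3.** If $\overline N<\infty$, then $N_A\le(1-\lambda_0)^{-1}\le\overline N$. Moreover, for $p\in A$ and $j\geq1$,
$$N_A^{\,j}\le\mathbb E_p\binom{N+j-1}{j}\le\overline N^{\,j}.$$

*Proof.* We have $KG1=G1-1\le(1-1/\overline N)G1$ and $KG1_A=G1_A-1_A\ge(1-1/N_A)G1_A$. Iterating these inequalities gives the first claim. The binomial moment equals $G^j1(p)$, so the second claim follows by induction on $j$. ∎

### 2.2 Orbit integrals

Write $\Delta_s=s_1^2\partial_\xi^2+s_2^2\partial_\eta^2$, so that the generator is $\mathcal L=Z+Y+\frac12\Delta_s$. Put $\Gamma(F,F')=s_1^2\partial_\xi F\partial_\xi F'+s_2^2\partial_\eta F\partial_\eta F'$ and $\Gamma(F)=\Gamma(F,F)$. Let $\langle F\rangle(h)=\oint_{H=h}F\,dt$ be the integral over one period of $Z$, and let $T=\langle1\rangle$ be the period.

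Since $\nabla H=\rho\,(\xi,\eta-\xi^2)$, the divergence theorem and the coarea formula give, for any vector field $R$ and function $F$,
$$\langle R\cdot\nabla H\rangle=\iint_{H<h}\operatorname{div}(\rho R),\qquad\frac d{dh}\iint_{H<h}F\rho=\langle F\rangle .$$
Also $\iint_{H<h}(\xi^2-\eta)\rho=0$, because $\xi^2-\eta=Z\xi$. Consequently
$$\langle YH\rangle=-b,\qquad\langle\Gamma(H)\rangle=B,\qquad B'=\langle\Delta_sH\rangle+4s_2^2I_0,$$
and therefore
$$-2\langle\mathcal LH\rangle/B=V'-B'/B.\tag{2}$$

Near the origin $H\sim2|X|^2$, so $I_0\sim2\pi h$, $I_2=O(h^2)$ and $B_i\sim8\pi h$. Thus each $B_i/h$ is continuous and positive on $[0,1]$. It follows that $B\asymp s^2h$, that the functions $V'/(1+\Lambda)$ are uniformly bounded and equicontinuous, and that $V'(0)=(\mu+s_2^2)/s^2$.

At $h=1$ the integrals are elementary:
$$m:=b(1)=2e\sqrt{2\pi}\,(\mu+\omega/8),\qquad\varsigma^2:=B(1)=2e^2\sqrt\pi\,(s_1^2+2s_2^2).\tag{3}$$
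In particular $\theta=m/\varsigma$. Along the separatrix solution $\gamma$ of $Z$ we have $\dot\xi=\frac12$ and $\nabla Q=e^{1-2\xi^2}(-4\xi,2)$. Direct integration gives
$$\int_{\mathbb R}YQ(\gamma_t)\,dt=m,\qquad\int_{\mathbb R}\Gamma(Q)(\gamma_t)\,dt=\varsigma^2.\tag{4}$$

### 2.3 Estimates inside the separatrix

We use the polar coordinates of [3, App. B]. For $z>0$ define $v$ by $2v^2=2z-1-\log2z$, with the sign of $z-\frac12$. Write $(\xi,v)=(\varrho\sin\phi,-\varrho\cos\phi)$. Then
$$Q=e^{-2\varrho^2},\qquad Z=\Omega\,\partial_\phi,\qquad\Omega(v)=\frac{z-1/2}{v},\qquad\frac{dz}{dv}=\frac{2z}\Omega .$$
The function $\Omega$ is smooth, and $\kappa/(1+|v|)\le\Omega\le C(1+|v|)$. For $|v|\ge1$, every $v$-derivative of $z$ or $\Omega^{\pm1}$ is a polynomial in $v^{\pm1}$, $z$ and $(z-\frac12)^{-1}$. Hence these derivatives grow at most polynomially.

For a positive weight $\Psi$ depending only on $H$, write $F\preceq\Psi$ if for all $j,k\geq0$
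$$|(\varrho\partial_\varrho)^j\partial_\phi^kF|\le C_{jk}(1+\varrho)^{C_{jk}}\,\Psi .$$
Such bounds can be added and multiplied. If $F\preceq\Psi$ and $F\ge\kappa(1+\varrho)^{-C}\Psi$, then $F^r\preceq\Psi^r$ for every real $r$.

Since $\eta>-\frac12$ on $\{z>0\}$, we have $e^{-2\eta}\preceq1$. Together with $H\asymp\min(\varrho^2,1)$, this gives
$$1/z=2e^{-2\eta}/Q\preceq1/Q,\qquad\nabla H\preceq\sqrt H,\qquad\nabla^2H\preceq1 .$$
The components of $Y$ are $\preceq\nu\sqrt H$.

In the coordinates $(\xi,v)$, the original derivatives $\partial_\eta$ and $\partial_\xi$ become $\frac\Omega{2z}\partial_v$ and $\partial_\xi-\frac{\xi\Omega}z\partial_v$. This yields two rules for $F\preceq\Psi$.

* **(R1)** $\nabla F\preceq\Psi/(\sqrt H\,Q)$ and $YF\preceq\nu\Psi/Q$. If $F$ depends only on $H$, then $dF/dH\preceq\Psi/(HQ)$.
* **(R2)** $\langle F\rangle\preceq\Psi$. If $\langle F\rangle=0$, then $\chi=\int_0^\phi(F/\Omega)\,d\phi$ solves $Z\chi=F$, and $\chi\preceq\Psi$. If in addition $F$ is even in $\xi$, then $\chi$ is odd in $\xi$.

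## 3. Test functions

From now on $\ell\to0$ is a parameter with $\nu+s\le\ell^{1.005}$. We will take $\ell=\max(s^{0.99},\nu^{0.6})$ for Theorem 1 and $\ell=s^{0.99}$ for Theorem 2.

Since $\ell\ge\sqrt\varepsilon$, every ball $\{|X|\le\log^C(1/\ell)\}$ eventually lies in $\mathcal D$. In particular $\mathcal D$ contains the compact set $\{Q\ge\ell\}$. The process leaves this set almost surely, because $s>0$.

Let $h_0\gg s^2$. Let $f\ge0$ be continuous on $[0,1]$, bounded by a constant, and zero on $[0,h_0]$. Define the following functions of $H$:
$$D=\nu H+\frac{s^2}Q,\qquad\iota=\frac D{HQ}=\frac\nu Q+\frac{s^2}{HQ^2},\qquad\Theta=\frac{\iota^{3/2}D}{s^2H}.$$
On the region $\{H\ge h_0/4,\ Q\ge\ell/2\}$ we have, uniformly,
$$\iota\,(1+\varrho)^C\to0\quad\text{for every }C.\tag{5}$$
Since $\Theta\le C\nu^{5/2}s^{-2}Q^{-3/2}+Cs^3H^{-5/2}Q^{-4}$,
$$\mathcal E:=\int_{h_0}^{1-\ell/2}\Theta\,dh\le C\nu^{5/2}s^{-2}\ell^{-1/2}+o(1).\tag{6}$$
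Thus $\mathcal E=o(1+\Lambda)$ always, and $\mathcal E=o(1)$ in Theorem 2.

Define nondecreasing $C^2$ functions $u_\pm$ by $u_\pm(0)=0$ and
$$u_\pm'(h)=\frac2{B(h)}\int_0^hf(r)\exp\Big(V(h)-V(r)\pm\int_r^h\Theta\Big)dr.\tag{7}$$

**Proposition 4.** There are smooth functions $H_\pm$ on $\{H\ge h_0/2,\ Q\ge\ell\}$ such that, uniformly,
$$H_\pm=H+o(HQ),\qquad\frac{\Gamma(H_\pm)}{B(H_\pm)}=\frac{\Gamma(H)}{B(H)}+o(1),\tag{8}$$
and the following holds. Put $U_\pm=u_\pm(H_\pm)$ and $F_\pm=f(H_\pm)\Gamma(H_\pm)/B(H_\pm)$, both extended by zero to $\{H<h_0/2\}$. Then on $\{Q\ge\ell\}$,
$$\mathcal LU_+\ge F_+,\qquad\mathcal LU_-\le F_-.$$

*Proof.* Fix a sign, and work on the region in (5). Let $k=V'-B'/B\pm\Theta$. Then $u_\pm''=ku_\pm'+2f/B$. Hence, for $H_\pm=H+\chi$,
$$\mathcal LU_\pm=u_\pm'(H_\pm)\,\mathcal P(\chi)+F_\pm,\qquad\mathcal P(\chi):=\mathcal L(H+\chi)+\tfrac12k(H+\chi)\,\Gamma(H+\chi).$$
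It suffices to find a small $\chi$ with $\pm\mathcal P(\chi)\ge0$.

We have $\mathcal LH\preceq D$. By (2), it follows that $k\preceq D/(s^2H)$, $\mathcal P(0)\preceq D$ and $\langle\mathcal P(0)\rangle=\pm\Theta B/2$.

The linear part of $\mathcal P$ is $Z+\mathcal A$, where
$$\mathcal A\chi=Y\chi+\tfrac12\Delta_s\chi+k(H)\,\Gamma(H,\chi)+\tfrac12k'(H)\,\Gamma(H)\chi .$$
By (R1), $\chi\preceq\Psi$ implies $\mathcal A\chi\preceq\iota\Psi$. Moreover, $\mathcal P(0)$ is even in $\xi$, and $\mathcal A$ preserves parity in $\xi$.

Use (R2) to solve
$$Z\chi_1=-\mathcal P(0)\pm\frac{\Theta B}{2T},\qquad Z\chi_2=-\mathcal A\chi_1.\tag{9}$$
The first right-hand side is even and has zero orbit integral, so $\chi_1$ is odd. Then $\mathcal A\chi_1$ is odd, so its orbit integral vanishes and the second equation is also solvable. We obtain $\chi_1\preceq D$ and $\chi_2\preceq\iota D$.

Let $\chi=\chi_1+\chi_2$. Then $\chi\preceq\iota HQ$ and $\nabla\chi\preceq\iota\sqrt H$, which gives (8) by (5).

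By Taylor's formula, the nonlinear part of $\mathcal P(\chi)$ consists of terms $k''\chi^2\Gamma(H)$, $k'\chi\,\Gamma(H,\chi)$ and $k\,\Gamma(\chi)$. Here $k,k',k''$ are evaluated between $H$ and $H+\chi$, where the weights are comparable. Each of these terms, and also $\mathcal A\chi_2$, is $O((1+\varrho)^C\iota^2D)$. Therefore
$$\pm\mathcal P(\chi)\ge\frac{\Theta B}{2T}-C(1+\varrho)^C\iota^2D\ge\kappa(1+\varrho)^{-C}\iota^{3/2}D-C(1+\varrho)^C\iota^2D,$$
which is positive by (5). ∎

## 4. Counting oscillations

We use the following *tracking estimate*. Fix $h<1$ and a time horizon, and let $H(p)\le h$ and $|p|\gg s$. On compact sets $|Y(X)|\le C\nu|X|$, so Gronwall's lemma shows that, with probability $1-o(1)$, the path stays within $o(|p|)$ of the $Z$-orbit of $p$. On that event $H$ changes by a factor $1+o(1)$, and $\arg X$ is within $o(1)$ of its unperturbed value. The unperturbed angular velocity $(\xi^2+\eta^2-\eta\xi^2)/|X|^2$ is bounded below by a positive constant on $\{0<H\le h\}$.

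**Lemma 5.**

(a) There is a constant $C_0$ with the following property. Suppose $f\ge1$ on $[r_-^2/2,1]$ and $f\ge C_0$ on $[\frac13,1]$. Let $\tau_1\le\tau_2$ be finite stopping times between which $Q\ge\ell$. Given the past at $\tau_1$, the expected number of $T_n$ in $[\tau_1,\tau_2)$ is at most
$$(1+o(1))\big(1+\mathbb E[U_+(X_{\tau_2})-U_+(X_{\tau_1})]\big),$$
where the expectation is conditional on the same past.

(b) Suppose $f\le1$ is supported in $[h_1,h_2]$, where $h_1=h_0\ge8r_+^2$, and let $h_2<h_3<1$ be fixed. Put $A=\mathcal F\cap\{H\le h_3\}$ and extend $F_-$ by zero to $\{Q<\ell\}$. Then, uniformly in $p\in\mathcal F$,
$$\mathbb E_p\int_0^\tau F_-(X_t)\,dt\le(1+o(1))\,G1_A(p).$$

*Proof.* (a) Consider a time $T_n\in[\tau_1,\tau_2)$ and let $p=X_{T_n}$. Then $H(p)\ge r_-^2$. We claim that, with conditional probability $1-o(1)$,
$$\tau_2\le T_{n+1}\qquad\text{or}\qquad\int_{T_n}^{T_{n+1}\wedge\tau_2}F_+\,dt\ge1-o(1).$$

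If $H(p)\le\frac12$, tracking shows that $T_{n+1}-T_n\ge T(H(p))-o(1)$. The claim then follows from (8) and $\langle\Gamma(H)\rangle=B$.

If $H(p)>\frac12$, then $p$ lies in a fixed compact segment of the negative $\eta$-axis. For a short fixed time, with probability $1-o(1)$, the path stays within $o(1)$ of the $Z$-orbit and completes no SAO. Neither $\partial_\xi H$ nor $\partial_\eta H$ vanishes identically on such an arc. By compactness, $\int\Gamma(H)/B\,dt\ge\kappa$ along it, and $C_0=2/\kappa$ proves the claim.

The alternative $\tau_2\le T_{n+1}$ occurs for at most one $n$. Sum over $n$, and apply Dynkin's formula with $\mathcal LU_+\ge F_+$.

(b) Let $\Xi=\int_0^{T_1\wedge\tau}F_-\,dt$. From any point with $h_1/2\le H\le h_3$, the tracked path avoids $\mathcal B$. Whatever the past, it therefore completes an SAO within three periods, with probability $1-o(1)$. Since $F_-$ is bounded, the conditional expectation of the remaining part of $\Xi$ is at most $C$ at every stopping time.

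Suppose $h_1/2\le H(p)\le h_3$. On the tracking event, $T_1\le T(H(p))+o(1)$ and so $\Xi\le1+o(1)$. Hence $\mathbb E_p\Xi\le1+o(1)$.

For any other $p$, we have $\Xi=0$ unless the path hits the level $h_1/2$ from below, or the level $(h_2+h_3)/2$ from above, before $T_1\wedge\tau$. Given such a hit, with probability $1-o(1)$ we have $\Xi=0$ and $X_{T_1}\in A$. So $\mathbb E_p\Xi\le o(1)K1_A(p)$.

Altogether $\mathbb E_\cdot\,\Xi\le(1+o(1))1_A+o(1)K1_A$. Apply $G$ and use $GK1_A\le G1_A$. ∎

## 5. Motion near the separatrix

Define $L$ by $e^{-2L^2}=\ell^{1/3}$. Powers of $L$ and of $e^L$ are $\ell^{-o(1)}$. Put
$$\Sigma=\{|\xi|\le L,\ z<\tfrac12\},\qquad\mathcal S=\{\xi=-L,\ z<\tfrac12\}.$$
Call the noise *quiet* if $|w_t|<\ell^{0.99}$ for $t\le L^2$. By the reflection principle,
$$\mathbb P(\text{not quiet})\le\exp(-\ell^{1.99}/s^2).\tag{10}$$

**Lemma 6.** Suppose the noise is quiet. A subscript $0$ denotes an initial value.

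(a) *Passage.* Let $X_0\in\Sigma$ and $|Q_0|\le\ell^{0.9}$. Let $\gamma$ be the separatrix solution with $\xi(\gamma_0)=\xi_0$. For $t\le t_1:=2(L+1-\xi_0)$ we have $|X_t-\gamma_t|\le\ell^{1/2}$ and
$$Q(X_t)=Q_0+\int_0^tYQ(\gamma)\,dt'+\int_0^t\nabla Q(\gamma)\cdot dw+O(\ell^{1.4}).\tag{11}$$

(b) *Return.* Let $X_0\notin\Sigma$ and $\ell^{1.25}\le Q_0\le\ell^{0.9}$. Then the path hits $\mathcal S$ within time $CL$. Until then it avoids $\mathcal F$, and $|Q-Q_0|\le\ell^{1.3}$.

(c) *Escape.* Let $0\le\xi_0\le L+2$ and $z_0\le-\ell^{0.95}$. Then a spike occurs within time $CL$, and before it the path does not meet the positive $\eta$-axis.

Part (c) applies at the end of a passage if $Q\le-\ell^{1.25}$ there, since then $z\le-\kappa\ell^{1.25-1/3}$. It also applies at points of $\mathcal F$ with $Q\le-\ell^{0.9}$.

*Proof.* The path $\hat X=X-w$ solves the ordinary differential equation $\dot{\hat X}=(Z+Y)(\hat X+w)$. While $|\hat X|\le L^5$, this reads
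$$\dot{\hat X}=Z(\hat X)+O(\ell^{0.99-o(1)}).$$
Hats will denote quantities evaluated at $\hat X$.

(a) We have $Q=2ze^{1-2z}e^{-2\xi^2}$, and $2ze^{1-2z}$ is increasing for $z<\frac12$. Hence $|z_0|\le C\ell^{0.9-1/3}$.

As long as $|\hat X-\gamma|\le\ell^{1/2}$, we have $|d\hat Q/dt|\le\ell^{0.98}$. So $|\hat Q|\le2\ell^{0.9}$ and $|\hat z|\le\ell^{0.9-1/3-o(1)}$. Since $\dot{\hat\xi}=\frac12-\hat z+O(\ell^{0.98})$, we get $|\hat X-\gamma|\le\ell^{0.56}$. By continuity, this bound holds up to $t_1$.

Now expand:
$$\frac{d\hat Q}{dt}=\nabla Q(\gamma)\cdot\big(DZ(\gamma)w+Y(\gamma)\big)+O(\ell^{1.45}),\qquad Q(X)=\hat Q+\nabla Q(\gamma)\cdot w+O(\ell^{1.45}).$$
Differentiating $ZQ=0$ gives $\frac d{dt}\nabla Q(\gamma)=-DZ(\gamma)^{\mathsf T}\nabla Q(\gamma)$. Integration by parts then yields (11).

(b) Follow $\hat X$ while $Q_0/2\le\hat Q\le2Q_0$ and $\hat X\notin\Sigma':=\{|\xi|\le L-1,\ z<\frac12\}$. In this region $2L^2\le\varrho^2\le4L^2$.

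We also have $e^{-2\eta}\le\ell^{1/3-o(1)}$ there. Indeed, either $\eta\ge(L-1)^2-\frac12$, or $z\ge\frac12$ and $e^{-2\eta}\le Q$. Thus $|d\hat Q/dt|\le\ell^{1.32}$, and $\hat Q$ cannot leave the allowed interval before time $L^2$.

Further, $1/z=2e^{-2\eta}/Q\le\ell^{-0.92}$, so $|\nabla\phi|\le\ell^{-0.93}$. Hence
$$\dot{\hat\phi}=\Omega+O(\ell^{0.05})\ge\kappa/L .$$
In the $(\xi,v)$-plane, $\hat X$ therefore moves with increasing angle along a circle, up to an error $o(1)$ in the radius. It enters $\Sigma'$ through the left side within time $CL$. Before that, $X=\hat X+w$ crosses $\mathcal S$ and does not meet $\mathcal F$. Finally, $|Q(X)-\hat Q|\le\ell^{1.32}$ throughout.

(c) While $0\le\hat\xi\le L^2$ and $\hat z\le z_0/2$, the equations give
$$\dot{\hat\xi}=\tfrac12+|\hat z|+O(\ell^{0.98}),\qquad\dot{\hat\eta}=\hat\xi+O\big(\ell^{0.98}(1+|\hat\eta|)\big),\qquad\dot{\hat z}=(2\hat\xi+o(1))\hat z .$$
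So $\hat\xi\ge t/4$ and $|\hat z|\ge|z_0|\exp(t^2/4-o(1)t)$. In particular the condition on $\hat z$ persists.

Since $\int|\hat z|\,dt\le L^2$ and $|z_0|\ge e^{-6L^2}$, the coordinate $\hat\xi$ reaches $L^2$ within time $CL$. At that moment $\hat\eta\le CL^3$.

Next consider the region $\{\hat\xi\ge L^2,\ \hat\eta\le\hat\xi^2/50\}$. Inside $\mathcal D$,
$$\frac{\sqrt\varepsilon\,\xi}{9\alpha^2}=\frac{\alpha-x}{3\alpha}<0.92,$$
so $\dot{\hat\xi}\ge\hat\xi^2/20$ in this region. On the boundary $\hat\eta=\hat\xi^2/50$ we have $\dot{\hat\eta}\le C\hat\xi^2<\frac d{dt}(\hat\xi^2/50)$. Hence the region is invariant until the spike. The inequality for $\dot{\hat\xi}$ forces the spike within a further time $20/L^2$. ∎

Below we apply these three stages at successive stopping times, using the increments of $w$ from the start of each stage.

**The bulk phase.** Start from any point with $Q\ge2\ell$ and run until $Q=2\ell$. Then continue until the path hits $\mathcal S$ or $|Q-2\ell|=\ell$. Call the latter outcome a *failure*.

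In (11) the drift integral is $O(\nu)=o(\ell)$, and the martingale has variance $O(s^2)$. So (10) and Lemma 6(a),(b) give
$$\mathbb P(\text{the bulk phase fails})\le\exp(-\kappa s^{-0.02}).\tag{12}$$

**Lemma 7 (the layer phase).** Let $\ell=s^{0.99}$, $\nu\le s^{0.999}$ and $n_*=\lceil s^{-0.04}\rceil$. Start at $p\in\mathcal S\cup\mathcal F$ with $-\ell^{0.9}\le Q(p)\le3\ell$.

Let $q_n$ be a random walk with $q_0=Q(p)$ and $\mathcal N(m,\varsigma^2)$ steps. If $p\in\mathcal F$, let the first step be $\mathcal N(m/2,\varsigma^2/2)$ instead. Let $n^\dagger$ be the first $n\ge1$ with $q_n\notin(s^{1.2},4\ell)$, and put
$$\mathrm{Down}=\{q_{n^\dagger}<-s^{1.2}\},\qquad\mathrm{Up}=\{q_{n^\dagger}\ge4\ell\}.$$
The diffusion can be coupled with this walk and stopped after at most $n_*+1$ SAOs, with outcome *spike*, *re-entry* or *failure*, so that the following hold.

1. Outside an event of probability at most $\exp(-\kappa s^{-0.02})$, the outcome is a spike exactly on Down and a re-entry exactly on Up.
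2. A re-entry ends at a point $p^*\in\mathcal S$ with $|Q(p^*)-q_{n^\dagger}|\le s^{1.2}$ and $q_{n^\dagger}\in[4\ell,5\ell]$.
3. $\mathbb P(\text{neither Down nor Up})\le Cs^{0.19}\,\mathbb P(\mathrm{Down})$.
4. If $\Lambda\ell$ is bounded, then $\mathbb P(\mathrm{Down})\ge\kappa$.

*Proof.* Alternate passages and returns. The Wiener integrals in (11) over successive passages are independent Gaussian variables. Rescale and shift them to obtain the steps of $q_n$. Once the procedure stops, extend the walk independently.

By (4) and the Gaussian decay of $\nabla Q(\gamma)$, this adjustment changes the increment in (11) by at most $\ell^{0.99+1/3-o(1)}$ for quiet noise. Hence a passage and a return together add an error of at most $3\ell^{1.3}$. The accumulated error is at most $3n_*\ell^{1.3}\le s^{1.2}/2$. Note also that $\ell^{1.25}\le s^{1.2}/2$.

Declare failure as soon as a stage violates the noise bound, $q_n>5\ell$, or $|q_n|\le s^{1.2}$, and also if $n^\dagger>n_*$. Otherwise, after passage $n^\dagger$, apply Lemma 6(c) on Down and Lemma 6(b) on Up. Each SAO must meet both halves of the $\eta$-axis, so at most one is completed per passage or escape, and none during a return.

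A block of $\lceil\ell^2/s^2\rceil$ steps has an increment exceeding $4\ell$ in modulus with probability at least $\kappa$, whatever $m$ is. So $\mathbb P(n^\dagger>n_*)\le\exp(-\kappa s^{-0.02})$. Together with (10) and the Gaussian tail of one step, this proves 1 and 2.

Given the past and $n\le n^\dagger$, the variable $q_n$ is Gaussian with mean at most $5\ell$ and standard deviation $\asymp s$. Since $(\log\Phi)'(t)\le C(1+\max(-t,0))$, the conditional probabilities satisfy
$$\mathbb P(|q_n|\le s^{1.2})\le Cs^{0.2}(\ell/s)\,\mathbb P(q_n<-s^{1.2}).$$
Summing over $n$ proves 3.

For 4, observe that $q_n/\ell$ is a Brownian motion with drift $m\ell/\varsigma^2=O(\Lambda\ell)$, sampled with mesh $\varsigma^2/\ell^2\to0$ and started at or below $3$. With probability at least $\kappa$ it stays below $4$ on $[0,2]$ and below $0$ on $[1,2]$. This excludes Up, and 3 completes the proof. ∎

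## 6. Proof of Theorem 1

Take $\ell=\max(s^{0.99},\nu^{0.6})$.

**Upper bound on $\overline N$.** Let $p\in\mathcal F$ with $Q(p)\le3\ell$, or let $p\in\mathcal S$ with $Q(p)\in[\ell,3\ell]$. We claim that there is a stopping time, preceded by at most $n_*+1$ SAOs, by which a spike has occurred with probability at least
$$\pi_0=\kappa\exp(-C\nu^{0.2}\Lambda).$$
If $Q(p)<-\ell^{0.9}$, this follows from Lemma 6(c). Otherwise there are two cases.

* If $\ell=s^{0.99}$, then $\nu\le s^{1.65}$ and $\Lambda\ell\to0$, so Lemma 7 applies.
* If $\ell=\nu^{0.6}$, require the Wiener integral over one passage to be below $-4\ell$. This has probability at least $\exp(-C\ell^2/s^2)=\exp(-C\nu^{0.2}\Lambda)$, which is much larger than the bound (10). Lemma 6(a),(c) then give a spike.

For $p\in\mathcal F$ with $Q(p)>3\ell$, first run a bulk phase. Choose $f$ as in Lemma 5(a), with $h_0=r_-^2/4$. By (7) and $B\asymp s^2h$,
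$$0\le U_+\le Cs^{-2}e^{\mathcal V+\mathcal E}.$$
By Lemma 5(a), the bulk phase contains at most $Cs^{-2}e^{\mathcal V+\mathcal E}$ SAOs in expectation. It succeeds with probability at least $\frac12$.

Let $\overline N_n=\sup_p\mathbb E_p(N\wedge n)$. Apply the Markov property at the first SAO after the stopping time, and use $n_*\le s^{-2}$ and $\mathcal V\ge0$. This gives
$$\overline N_n\le Cs^{-2}e^{\mathcal V+\mathcal E}+(1-\pi_0/2)\overline N_n .$$
Rearranging and letting $n\to\infty$, we obtain
$$\overline N\le Cs^{-2}\exp\big(\mathcal V+o(1+\Lambda)\big).\tag{13}$$

**Lower bound.** Passing to a subsequence, we may assume that a pair attaining the maximum in $\mathcal V$ converges to some $(h,h')$. Fix $\zeta>0$. Choose fixed numbers $0<h_1<\dots<h_5<1$, with $h_1,h_2,h_3$ within $\zeta$ of $h$ and $h_4,h_5$ within $\zeta$ of $h'$. Let $f\le1$ be a fixed nonzero bump supported in $[h_1,h_2]$, and let $A$ be as in Lemma 5(b).

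Start in $A$ and run until $Q=\ell$. By (8), we have $H_-\le h_4$ at the start and $H_-\ge h_5$ at the end. Dynkin's formula, Lemma 5(b) and (7) give
$$(1+o(1))N_A\ge u_-(h_5)-u_-(h_4)\ge\kappa_\zeta\,s^{-2}\exp\big(\mathcal V-C\zeta(1+\Lambda)-\mathcal E\big).$$
Here $\zeta$ is arbitrary and $\mathcal V=O(1+\Lambda)$. Together with (13) and Lemma 3, this proves statements 1 and 2, and their versions for $\overline N$.

**Statement 3.** Here $\ell=\nu^{0.6}$, $\mathcal V=V(1)$ and $\log(1/s)=o(\Lambda)$. So (13) gives the upper bound.

If $-\ell\le Q(p)<3\ell$, require the Wiener integral over the first passage to lie in $[5\ell,6\ell]$. By (10) and (11), the path then reaches $\{Q\ge3\ell\}$ with probability $e^{-o(\Lambda)}$.

Take a fixed bump $f\le1$ supported in $[\zeta/2,\zeta]$. From any point of $\{Q\ge3\ell\}$, the expected integral of $F_-$ until $Q=\ell$ is at least
$$u_-(1-\tfrac32\ell)-u_-(1-\tfrac52\ell)\ge\kappa_\zeta\,\ell s^{-2}\exp\big(V(1)-C\zeta\Lambda\big).$$
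Lemma 5(b) and $G1_A(p)\le\mathbb E_pN$ complete the proof. ∎

## 7. Proof of Theorem 2

Take $\ell=s^{0.99}$ and put
$$g=2m/\varsigma^2,\qquad\beta=\Upsilon(\theta)/(2\theta^2).$$
The hypotheses give $\mu\asymp\nu$, $V'\asymp g\asymp\Lambda\le s^{-1.001}$ and $0<\theta\le Cs^{-0.001}$. By (3), the definition of $M$ is equivalent to
$$M\beta=\frac{s^2}{\mu m}\,e^{V(1)}\asymp s^{-2}\Lambda^{-2}e^{V(1)}.\tag{14}$$

### Step 1. The ruin probability

Let $\psi(q)$ be the probability that a walk with $\mathcal N(m,\varsigma^2)$ steps, started at $q$, ever lies in $(-\infty,0]$. We claim that
$$\kappa(1+\theta)^{-2}\le\beta\le1,\qquad\psi(q)=(1+o(1))\,\beta e^{-gq}\quad\text{uniformly for }q\ge\ell.\tag{15}$$

Exponential tilting gives $\psi(q)=e^{-gq}\,\mathbb Ee^{-2\theta O_t}$. Here $t=q/\varsigma$, and $O_t$ is the overshoot over level $t$ of an $\mathcal N(\theta,1)$ walk started at $0$. For fixed $\theta>0$, the classical renewal and Wiener–Hopf formula [10, Ch. VIII] states that
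$$\lim_{t\to\infty}\mathbb Ee^{-2\theta O_t}=\frac{\Upsilon(\theta)}{2\theta^2}.$$

Conditioning on the position before the crossing shows that $O_t$ is stochastically dominated by $\theta+|\mathcal N(0,1)|$. Hence $\beta\ge\kappa$ for $\theta\le1$. For $\theta\ge1$ we use $\Upsilon(\theta)\ge\Upsilon(1)$. This proves the bounds on $\beta$.

For the rate of convergence, let $t'>t$. Restart the walk when it first passes $t'-t$. This shows that $O_{t'}$ is distributed as the overshoot over $t$ of a walk started at the random point $O_{t'-t}$.

Let $n=\lfloor t/(2+2\theta)\rfloor$. At time $n$, the laws of this walk and of the walk started at $0$ differ by at most $C(1+\theta)/\sqrt n$ in total variation. By the inequalities of Markov and Kolmogorov, each walk has crossed $t$ by then with probability at most $C(1+\theta)/t$. Letting $t'\to\infty$ gives
$$|\mathbb Ee^{-2\theta O_t}-\beta|\le C(1+\theta)^{3/2}t^{-1/2}.$$
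For $t\ge\kappa s^{-0.01}$ the right-hand side is $O(s^{0.0015}\beta)$. This proves (15).

### Step 2. The test functions on $\mathcal S$

For $U_+$, take $h_0=r_-^2/4$ and $f$ as in Lemma 5(a), with $f=1$ on $[r_-^2/2,\frac14]$.

For $U_-$, take $f$ as in Lemma 5(b), with $h_1=8r_+^2$, $h_2=\frac13$ and $f=1$ on $[2h_1,\frac14]$. Let $h_3\in[\frac12,1)$ be fixed and arbitrary.

Write $U,u$ for either choice. We claim that
$$U=(1+o(1))\,M\psi(Q)\quad\text{on }\mathcal S\cap\{\ell\le Q\le6\ell\},\tag{16}$$
and that
$$0\le U\le CM\ \text{ on }\{Q\ge\ell\},\qquad U=o(M)\ \text{ on }A.\tag{17}$$

By (6), $\mathcal E\to0$. Since $\Lambda r_+^2\to0$, Laplace's method gives $\int_0^hfe^{-V}\sim s^2/\mu$ uniformly for $h\ge\frac12$. Also, (7) gives $u(h)\le Cs^{-2}e^{V(h)}$. A second application of Laplace's method shows that, for $\ell/2\le q\le7\ell$,
$$u(1-q)\sim\frac2{\varsigma^2g}\cdot\frac{s^2}\mu\,e^{V(1-q)}.$$

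The formulas in §2.2 give $I_j'\preceq1$ and $B'\preceq s^2$. Hence $|V''|\le C\Lambda(1+\varrho)^C$ for $h\ge\frac12$. Since $V'(1)=g+O(1)$ and $\Lambda\ell^{1.9}\to0$, we get $V(1-q)=V(1)-gq+o(1)$. By (14),
$$u(1-q)\sim M\beta e^{-gq}.$$
This estimate, together with $u(h)\le Cs^{-2}e^{V(h)}$, (8) and (14), proves (17).

For (16) it remains to show that $\Lambda\chi\to0$ on the stated part of $\mathcal S$. On the orbits with $\ell\le Q\le6\ell$ we have $D\le2s^{0.999}$ and $\iota\le2s^{0.009}$. So $|\chi_2|\le s^{1.008-o(1)}$.

The odd function $\chi_1$ vanishes on the positive $\eta$-axis. On the orbit arc from that axis to $\mathcal S$ we have $e^{-2\eta}\le e\,\ell^{1/3}$, and every derivative of $H$ contains the factor $e^{-2\eta}$. Integrating (9) along this arc gives
$$|\chi_1|\le(\ell^{1/3}+\iota^{3/2})D\,s^{-o(1)}\le s^{1.008-o(1)}.$$
Thus $\Lambda\chi\to0$, and (16) follows from (15).

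### Step 3. One layer phase

Let $p\in\mathcal S$ with $q=Q(p)\in[\ell,3\ell]$. Let $\pi(p)$ be the probability that the layer phase from $p$ ends in a spike. The Markov property of the walk and Lemma 7(3) give
$$\psi(q)=(1+o(1))\,\mathbb P(\mathrm{Down})+\mathbb E[\psi(q_{n^\dagger});\mathrm{Up}].\tag{18}$$

We have $\mathbb P(\mathrm{Down})\ge\kappa\psi(q)$. If $g\ell\le1$, this follows from Lemma 7(4). If $g\ell>1$, then by (15) the last term of (18) is at most $(e^{-1}+o(1))\psi(q)$.

Since $g\ell\le Cs^{-0.011}$, (15) also gives
$$\exp(-\kappa s^{-0.02})=o(\psi(3\ell)).\tag{19}$$
Hence $\pi(p)\sim\mathbb P(\mathrm{Down})\asymp\psi(q)$. Combining (16), (18), (19) and Lemma 7, and using $gs^{1.2}\to0$, we obtain uniformly in $p$
$$U(p)-\mathbb E_p[U(p^*);\text{re-entry}]=(1+o(1))\,M\,\pi(p).\tag{20}$$

### Step 4. Summing over cycles

Start at any point $p_0$ with $Q(p_0)\ge2\ell$. Alternate bulk and layer phases until a spike or a failure occurs. Let $J$ be the number of bulk phases, and let the $j$th one run from $p_{j-1}$ to $p_j'$.

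Each cycle is the last with conditional probability at least $\kappa\psi(3\ell)$. So $\mathbb EJ\le C/\psi(3\ell)$. By (12), (19) and Lemma 7, the procedure ends in failure with probability $o(1)$. Therefore
$$\mathbb E\sum_j\pi(p_j')=\mathbb P(\text{the procedure ends in a spike})=1-o(1),$$
where the sum runs over the successful bulk phases.

Now write
$$\sum_{j\le J}\big[U(p_j')-U(p_{j-1})\big]=-U(p_0)+\sum_{j\le J}\big[U(p_j')-U(p_j)1_{\{j<J\}}\big].$$
Apply (20) after each successful bulk phase. By (17), a failed bulk phase contributes $o(M)$ in expectation. Hence
$$\mathbb E\sum_{j\le J}\big[U(p_j')-U(p_{j-1})\big]=(1+o(1))M-U(p_0).\tag{21}$$

**Lower bound.** Let $p_0\in A$. By Dynkin's formula, the left-hand side of (21) for $U_-$ is at most $\mathbb E_{p_0}\int_0^\tau F_-\,dt$. Lemma 5(b) and (17) then give $N_A\ge(1-o(1))M$.

**Upper bound.** By Lemma 5(a) and (21) for $U_+$, the expected number of SAOs during the whole procedure is at most $(1+o(1))M+Cn_*\mathbb EJ$. The last term is $o(M)$, because (14) and (15) give
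$$M\psi(3\ell)\ge\kappa s^{-2}\Lambda^{-2}e^{\kappa\Lambda}\gg n_* .$$

After a failure, the expected number of further SAOs is at most $\overline N$, which is finite by Theorem 1. So from any point with $Q\ge2\ell$, whatever the past, the expected number of remaining SAOs is at most $(1+o(1))M+o(1)\overline N$.

From a point of $\mathcal F$ with $Q<2\ell$, first apply Lemma 7, or Lemma 6(c) if $Q<-\ell^{0.9}$. This adds at most $n_*+1$ SAOs and a failure probability $o(1)$. Hence
$$\overline N\le(1+o(1))M+o(1)\overline N .$$

We have shown that $N_A\sim\overline N\sim M\to\infty$. Lemma 3 now gives $1-\lambda_0\sim1/M$, and also $\mathbb E_p(N/M)^j\to j!$ for every $j$, uniformly in $p\in A$. These moments determine the standard exponential law, and $h_3<1$ was arbitrary. ∎

## References

1. S. M. Baer and T. Erneux, *Singular Hopf bifurcation to relaxation oscillations II*, SIAM J. Appl. Math. 52 (1992), 1651–1664.
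2. M. Baudel and N. Berglund, *Spectral theory for random Poincaré maps*, SIAM J. Math. Anal. 49 (2017); arXiv:1611.04869.
3. N. Berglund and D. Landon, *Mixed-mode oscillations and interspike interval statistics in the stochastic FitzHugh–Nagumo model*, Nonlinearity 25 (2012); arXiv:1105.1278.
4. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
5. H. A. Kramers, *Brownian motion in a field of force and the diffusion model of chemical reactions*, Physica 7 (1940), 284–304.
6. C. Kuehn, N. Berglund, C. Bick, M. Engel, T. Hurth, A. Iuorio and C. Soresina, *A general view on double limits in differential equations*, Physica D 431 (2022); arXiv:2106.01160.
7. V. I. Mel'nikov and S. V. Meshkov, *Theory of activated rate processes: exact solution of the Kramers problem*, J. Chem. Phys. 85 (1986), 1018–1027.
8. C. B. Muratov and E. Vanden-Eijnden, *Noise-induced mixed-mode oscillations in a relaxation oscillator near the onset of a limit cycle*, Chaos 18 (2008), 015111.
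9. G. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III, 1977.
10. D. Siegmund, *Sequential Analysis: Tests and Confidence Intervals*, Springer, 1985.
11. M. E. Yamakou, T. Krüger and H. Schulz-Baldes, *Analysis of inverse stochastic resonance: effects of neural excitability and timescale separation*, arXiv:2608.03454.
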